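\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,a4wide}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rema}{Remark}[section]
\newtheorem{coro}{Corollary}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\F{\mathcal{F}}
\def\M{\mathcal{M}}
\def\T{\mathcal{T}}
\def\w{\wedge}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\per}{per}

\begin{document}
\title[Continuous multiplicative representatives]{On the manifolds whose cohomology algebra is realised by continuous closed forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study choices of closed forms, one in each cohomology class of a manifold, for which the relations of the cohomology algebra hold at every point. Manin asked which spaces admit such a choice. We answer this for continuous forms on closed oriented $n$-manifolds, with no assumption on the fundamental group: a choice exists if and only if the manifold is formal and its cohomology algebra embeds in $\Lambda^{\star}\R^n$. The forms can then be taken H\"older continuous, with any exponent below $2/(n-1)$. This strengthens a theorem of Berdnikov, Guth and Manin, which gives bounded measurable forms in the simply connected case. As an application, the quaternionic and octonionic Wallach flag manifolds are shown to carry such forms.
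\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $M^n$, $n\geqslant 2$, be a closed, connected and oriented manifold. By de Rham's theorem every class in $H^{\star}(M,\R)$ is represented by a closed form, and the cup product is represented by the exterior product. A linear choice of representatives is always available, for instance the harmonic one, but in general it respects products only up to exact terms. We are concerned with choices which respect products exactly.

Since their regularity is the point at issue, we allow forms which are not smooth. A form with bounded measurable coefficients is called closed if its exterior derivative vanishes in the sense of distributions. These are the closed flat forms of Whitney \cite{Whi}. They form an algebra and each of them has a de Rham class.

\begin{defi}
A multiplicative section on $M$ is a homomorphism $s$ of unital graded algebras from $H^{\star}(M,\R)$ to the closed flat forms such that $s(a)$ represents $a$ for all $a$. It is called continuous, of class $C^{\alpha}$ or smooth if all the forms $s(a)$ are.
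\end{defi}

A Riemannian metric is formal in the sense of Kotschick \cite{Kot} precisely when its harmonic forms give a multiplicative section. Dropping the metric, Manin \cite[p.~3185]{Man} asked which spaces admit a multiplicative choice of representatives. There are two well-known necessary conditions. The first is that $M$ be formal, which means that its de Rham algebra is joined to $(H^{\star}(M,\R),0)$ by a chain of quasi-isomorphisms \cite{Sul}. The second is that $H^{\star}(M,\R)$ embed in the exterior algebra $\Lambda^{\star}\R^n$, as one sees by evaluating the forms at a point. The best general result in the converse direction is the following.

\begin{teo}\label{known}\cite{BM,BGM}
Let $M^n$ be simply connected and formal. Then $M$ has a bounded measurable multiplicative section if and only if $H^{\star}(M,\R)$ embeds in $\Lambda^{\star}\R^n$.
\end{teo}

The manifolds in question are called scalable, and they are central in quantitative homotopy theory. The forms in Theorem \ref{known} are obtained as weak limits, which gives no continuity. Beyond measurable forms, the question has recently been answered for generalised flag manifolds by Sferruzza \cite{Sfe}, who shows that the scalable ones even carry formal metrics.

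We answer it for continuous forms on all closed oriented manifolds. Denote by $d=d(M)\geqslant 2$ the least degree in which $H^{\star}(M,\R)$ is not spanned by products of classes of degree one, with $d=\infty$ if there is no such degree.

\begin{teo}\label{main}
Let $M^n$ be closed, connected and oriented. The following are equivalent:
\begin{itemize}
\item[(i)] for every $0<\alpha<\min\{1,\frac{d}{n-1}\}$ there is a multiplicative section of class $C^{\alpha}$;
\item[(ii)] there is a continuous multiplicative section;
\item[(iii)] there is a bounded measurable multiplicative section;
\item[(iv)] $M$ is formal and $H^{\star}(M,\R)$ embeds in $\Lambda^{\star}\R^n$ as a graded algebra.
\end{itemize}
\end{teo}

\begin{rema}
(i) Theorem \ref{main} strengthens Theorem \ref{known} in two directions: the forms are H\"older continuous and the fundamental group is arbitrary. Our proof does not use Theorem \ref{known}.\\
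(ii) When $b_1(M)=0$ the number $d$ is the first positive degree in which $M$ has real cohomology, so the exponent improves with the rational connectivity.\\
(iii) We do not characterise the manifolds with a smooth multiplicative section, and we do not claim that the exponent is optimal. The top degree form we construct may vanish and change sign, so the theorem does not produce formal metrics.
\end{rema}

Heikkil\"a and Pankka \cite{HP} proved that the real cohomology algebra of a closed oriented $n$-manifold which receives a non-constant quasiregular map from $\R^n$ embeds in $\Lambda^{\star}\R^n$. Hence we obtain

\begin{coro}
Every closed scalable $n$-manifold, and every closed formal quasiregularly elliptic $n$-manifold, has a multiplicative section of class $C^{\alpha}$ for each $0<\alpha<\min\{1,\frac{2}{n-1}\}$.
\end{coro}

Next we consider the positively curved flag manifolds $W^6=SU(3)/T^2$, $W^{12}=Sp(3)/Sp(1)^3$ and $W^{24}=F_4/Spin(8)$. Kotschick and Terzi\'c \cite{KT} ruled out formal metrics on $W^6$ by showing that its cohomology relations cannot hold pointwise. Amann and Ziller \cite{AZ} ruled out homogeneous formal metrics on the other two spaces, and noted that the argument for $W^6$ does not seem to extend. We show that it cannot.

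\begin{teo}\label{wallach}
The manifolds $W^{12}$ and $W^{24}$ are scalable. They have multiplicative sections of class $C^{\alpha}$ for every $\alpha<4/11$ and every $\alpha<8/23$ respectively.
\end{teo}

The proof of Theorem \ref{main} starts with two algebraic reductions, made in Section 2. They split off the classes of degree one and replace a real embedding by a rational one. A rational embedding is the same thing as a system of constant forms on a torus. The torus has too much homology, and the task is to remove the excess while carrying the forms along. In Section 3 this is turned into an extension problem for maps into a classifying space.

The problem is solved by comparing two rates. Multiplication by an integer $p$ on the torus acts by $p^{k-1}$ on the cycles which have to be bounded by $k$-cells. On the other hand, a $k$-ball has room for $p^{k-1}$ copies of itself shrunk by a factor of only about $p^{(k-1)/k}$, which is much less than $p$. In Section 4 we use this gap to fill balls with self-similar forms which tend to zero along a Cantor set. In Section 5 we deduce that all the obstructions vanish. Recursive fillings of this kind go back to Kaufman \cite{Kau} and to Wenger and Young \cite{WY}, who used them to build maps of low rank. The use of grading automorphisms to produce multiplicative representatives comes from \cite{BM,BGM}.

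It would be interesting to know the best exponent for a given manifold, and whether $W^{12}$ and $W^{24}$ carry inhomogeneous formal metrics.

\section{Subalgebras of an exterior algebra}
All algebras are unital, non-negatively graded and graded commutative, and homomorphisms preserve the unit and the degree. By Poincar\'e duality a homomorphism defined on $H^{\star}(M,\R)$ is injective as soon as it is non-zero in degree $n$. For completeness we first recall the necessity of the two conditions; compare \cite{BM,BGM}.

\begin{lema}\label{nec}
If $M$ has a bounded measurable multiplicative section $s$, then $M$ is formal and $H^{\star}(M,\R)$ embeds in $\Lambda^{\star}\R^n$.
\end{lema}
\begin{proof}
The flat forms make up a commutative differential graded algebra, and the inclusion of the smooth forms is a quasi-isomorphism \cite{Whi}. Since $s$ is a quasi-isomorphism into the same algebra, $M$ is formal.

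Fix a homogeneous basis of $H^{\star}(M,\R)$. The finitely many product relations between the corresponding forms hold almost everywhere, and the form of degree $n$ has non-zero integral. So there is a point at which all the relations hold and this form does not vanish. Evaluation there is the required embedding.
\end{proof}

The next Lemma removes the classes of degree one. We write $H=H^{\star}(M,\Q)$ and $H_{\R}=H\otimes\R$.

\begin{lema}\label{split}
If $H_{\R}$ embeds in $\Lambda^{\star}\R^n$, then $H$ has a subalgebra $A$ with $A^1=0$ such that multiplication gives an isomorphism $\Lambda^{\star}H^1\otimes A\to H$.
\end{lema}
\begin{proof}
We claim that $H$ has the following property.
\begin{itemize}
\item[$(*)$] For each non-zero $\theta$ of degree one there is a derivation $D$ of degree $-1$ with $D\theta=1$.
\end{itemize}
Regard $H_{\R}$ as a subalgebra of $\Lambda^{\star}\R^n$, so that $H^n_{\R}=\Lambda^n\R^n$. By Poincar\'e duality, for $\beta$ in $\Lambda^j\R^n$ there is a unique $\Pi\beta$ in $H^j_{\R}$ such that
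$$(\Pi\beta)\w b=\beta\w b\quad\text{for all } b\in H^{n-j}_{\R}.$$
The map $\Pi$ is $H_{\R}$-linear and is the identity on $H_{\R}$. If $v$ is a vector with $v\lrcorner\theta=1$, it follows that $a\mapsto\Pi(v\lrcorner a)$ is a derivation of $H_{\R}$ sending $\theta$ to $1$. The conditions in $(*)$ are a linear system with rational coefficients, so they also have a rational solution.

Given $\theta$ and $D$ as in $(*)$, put $e(a)=a-\theta\, Da$. The Leibniz rule and $\theta^2=0$ show that $e$ is an algebra endomorphism, and $e(\theta)=0$. Hence $e$ is a projection with kernel $\theta H$ onto a subalgebra $H_1$, and $H=H_1\oplus\theta H_1$. For $a$ in $H_1$ we have $D(\theta a)=e(a)=a$, so multiplication by $\theta$ is injective on $H_1$. Thus $H\cong\Lambda^{\star}(\theta)\otimes H_1$.

If $D'$ is a derivation of $H$, then $eD'$ restricts to a derivation of $H_1$. Therefore $H_1$ again has property $(*)$, and we conclude by induction on the dimension in degree one.
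\end{proof}

An embedding over $\R$ need not be defined over $\Q$. We get around this by restriction of scalars.

\begin{pro}\label{weil}
Let $A$ be a finite dimensional $\Q$-algebra with $A^j=0$ for $0<j<d$, such that $A\otimes\R$ embeds in $\Lambda^{\star}\R^n$. Then there are a subalgebra $C$ of some $\Lambda^{\star}\Q^m$, with $C^j=0$ for $0<j<d$, and homomorphisms
$$\pi:C\to A,\qquad \kappa:A\to C\otimes\R$$
such that $(\pi\otimes 1)\kappa(a)=a\otimes 1$ for all $a$ in $A$.
\end{pro}
\begin{proof}
The embeddings of $A\otimes\R$ in $\Lambda^{\star}\R^n$ form a non-empty semialgebraic set defined over $\Q$. By the Tarski--Seidenberg principle it has a point with real algebraic coordinates. So there are a number field $F\subset\R$ and an embedding $A\otimes F\to\Lambda^{\star}F^n$.

For a finitely presented $F$-algebra $E$, let $R(E)$ be the $\Q$-algebra characterised by
\begin{equation}\label{univ}
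\Hom_{\Q}(R(E),S)=\Hom_F(E,S\otimes F)
\end{equation}
for all $\Q$-algebras $S$. To construct it, choose a basis $\{f_l\}$ of $F$ over $\Q$, replace each generator $x$ of $E$ by $\sum_l x_lf_l$, and expand the relations in this basis. In particular $R(\Lambda^{\star}F^n)=\Lambda^{\star}\Q^m$ with $m=n[F:\Q]$.

The algebra $\C\otimes F$ is the product of copies of $\C$ indexed by the embeddings $\sigma:F\to\C$, and the tensor product is the coproduct of algebras. So \eqref{univ} gives a natural isomorphism
$$R(E)\otimes\C\cong\bigotimes_{\sigma}\,(E\otimes_{F,\sigma}\C).$$
It follows that $R$ preserves injections. Hence $C=R(A\otimes F)$ embeds in $\Lambda^{\star}\Q^m$, and the same formula shows that $C^j=0$ for $0<j<d$.

Under \eqref{univ} the identity of $C$ corresponds to a homomorphism $A\otimes F\to C\otimes F\subset C\otimes\R$, whose restriction to $A$ we call $\kappa$. The identity of $A\otimes F$ corresponds to a homomorphism $\pi:C\to A$. The relation between them is the naturality of \eqref{univ}.
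\end{proof}

\subsection{The Wallach flag manifolds}
The algebraic condition in Theorem \ref{main} can be checked by hand for these spaces.

\begin{pro}\label{wallachalg}
For $m=4,8$ the algebra $H^{\star}(W^{3m},\R)$ embeds in $\Lambda^{\star}\R^{3m}$.
\end{pro}
\begin{proof}
The algebra is generated by classes $x_1,x_2,x_3$ of degree $m$, subject to the vanishing of their elementary symmetric polynomials; see \cite[Section 4]{AZ}. Put $z=x_1+\epsilon x_2+\epsilon^2x_3$, where $\epsilon=e^{2\pi i/3}$. Then the algebra is generated by $\mathrm{Re}\,z$ and $\mathrm{Im}\,z$ with the relations
$$z\bar z=0,\qquad \mathrm{Re}\,z^3=0,$$
and $\mathrm{Im}\,z^3$ spans its top degree.

Write $\R^{3m}$ as the sum of the space of Hermitian $3\times3$ matrices and three copies of $\R^{m-3}$. Let $e_{ab}$ be the complex $1$-forms given by the matrix entries, so that $\overline{e_{ab}}=e_{ba}$. Let $\nu_1,\nu_2,\nu_3$ be volume forms on the three other summands. Consider the decomposable $m$-forms
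$$\zeta_a=e_{a1}\w e_{a2}\w e_{a3}\w\nu_a,\qquad 1\leqslant a\leqslant 3,$$
and their sum $\zeta$. Both $\zeta_a$ and $\overline{\zeta_b}$ contain the factor $e_{ab}$, whence $\zeta\w\bar\zeta=0$. Since $m$ is even, $\zeta^3=6\,\zeta_1\w\zeta_2\w\zeta_3\neq0$. After multiplying $\zeta$ by a complex number we may assume that the top degree form $\zeta^3$ is purely imaginary. Then $z\mapsto\zeta$ defines a homomorphism which is non-zero in the top degree.
\end{proof}

The Wallach spaces are homogeneous with positive Euler characteristic, hence formal \cite{FHT}, and $d(W^{3m})=m$. Theorem \ref{wallach} is therefore a consequence of Theorem \ref{main}.

\section{Closed forms with prescribed products}
Until the end of Section 5.2 we fix integers $n,d\geqslant2$, an exponent $0<\alpha<\min\{1,\frac{d}{n-1}\}$, and a finite dimensional $\Q$-algebra $C$ with
$$C^0=\Q,\qquad C^j=0\quad\text{for } 0<j<d.$$

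By mollification, a continuous closed form is locally a uniform limit of smooth closed forms. Hence products and smooth pull-backs of continuous closed forms are closed, and Stokes' formula holds for them.

\begin{defi}
A field on a manifold $N$ is a homomorphism $s$ from $C$ to the algebra of real closed forms on $N$ which are locally of class $C^{\alpha}$. The set of fields on $N$ is denoted by $\F(N)$.
\end{defi}

Fields can be pulled back by smooth maps and glued over open coverings, so $\F$ is a sheaf on the category of manifolds. The support of a field is the union of the supports of its forms of positive degree. Fields with disjoint supports can be added in positive degrees. For $t>0$ and a field $s$ we define the rescaled field $s_t$ by
$$s_t(a)=t^{j}s(a),\qquad a\in C^j.$$
Two fields on $N$ are concordant if there is a field on $N\times\R$ which agrees with the pull-back of the first near $N\times(-\infty,0]$ and with that of the second near $N\times[1,\infty)$.

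Let $\Delta^k_e=\{t_0+\dots+t_k=1\}\subset\R^{k+1}$ be the extended simplex, and let $B$ be the geometric realisation of the simplicial set $k\mapsto\F(\Delta^k_e)$. A field $s$ on $N$ can be pulled back to every smooth simplex $\Delta^k_e\to N$. This gives a simplicial map from the smooth singular complex of $N$, hence a homotopy class of maps $\langle s\rangle:N\to B$. We use the following theorem of Madsen and Weiss, valid for any sheaf of sets on manifolds.

\begin{teo}\label{MW}\cite[Section 2.4 and Appendix A]{MW}, \cite{BBP}
The assignment $s\mapsto\langle s\rangle$ induces a bijection from the concordance classes in $\F(N)$ to the homotopy classes of maps $N\to B$.
\end{teo}

Since $C^1=0$ there is only one field on a point and only one on a line. Thus $B$ has one vertex and no non-degenerate edge, and it is simply connected. In particular $\pi_i(B)$ is the set of concordance classes of fields on $S^i$.

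For $a$ in $C^j$, the cochain $s\mapsto\int_{\Delta^j}s(a)$ is a cocycle by Stokes' formula. Its class $c(a)\in H^j(B,\R)$ satisfies
\begin{equation}\label{class}
\langle s\rangle^{*}c(a)=[s(a)]
\end{equation}
for every field $s$. For $a$ in $C^i$ and $x$ in $\pi_i(B)$, we denote by $\per_a(x)$ the value of $c(a)$ on $x$. These numbers are called the periods of $x$.

\begin{lema}\label{add}
Let $s^1,\dots,s^l$ be fields on $S^k$, $k\geqslant2$, supported in pairwise disjoint closed round balls. Then $\langle s^1+\dots+s^l\rangle=\langle s^1\rangle+\dots+\langle s^l\rangle$ in $\pi_k(B)$.
\end{lema}
\begin{proof}
Cover $S^k$ by the complement $U$ of the balls and by slightly larger disjoint open balls. It is enough to use the singular simplices contained in a member of this covering. Those contained in $U$ are sent to the vertex of $B$. So the classifying map of the sum factors through the pinch map from $S^k$ to a wedge of $l$ spheres, and on these spheres it is given by $\langle s^1\rangle,\dots,\langle s^l\rangle$.
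\end{proof}

\section{Self-similar fields}
For an integer $p\geqslant2$ put $\lambda=5\sqrt n\,p^{(n-1)/n}$. The assumption on $\alpha$ says that $(n-1)(d+\alpha)<nd$, so we can fix $p$ so large that
\begin{equation}\label{gap}
2\lambda^{d+\alpha}<p^{d}.
\end{equation}
In particular $\lambda<p$. The rescaling $s\mapsto s_p$ induces a homeomorphism $\rho$ of $B$. We use the same letter for its action on $\pi_i(B)$, where it multiplies the periods by $p^i$.

Let $2\leqslant k\leqslant n$ and $1\leqslant q\leqslant p^{k-1}$, and let $D$ be the closed unit ball of $\R^k$. There are maps
$$g_l(x)=x_l+\lambda^{-1}x,\qquad 1\leqslant l\leqslant q,$$
such that the balls $g_l(D)$ are pairwise disjoint and lie in the interior of $D$. Indeed, divide the centred cube of side $1/\sqrt n$ into $\lceil p^{(n-1)/n}\rceil^k\geqslant p^{k-1}$ equal cubes. Each of these has side larger than $2/\lambda$. We write $P$ for the complement in $D$ of the interiors of the balls $g_l(D)$.

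\begin{lema}\label{fill}
Let $t$ be a field on a neighbourhood of $P$ such that:
\begin{itemize}
\item[(i)] $g_l^{*}t=t_{1/p}$ near $\partial D$, for $1\leqslant l\leqslant q$;
\item[(ii)] for every homogeneous $a$ of positive degree, some closed $C^{\alpha}$ form on $D$ agrees with $t(a)$ near $\partial D$.
\end{itemize}
Then there is a field $s$ on a neighbourhood of $D$ which equals $t$ on $P$ and satisfies $g_l^{*}s=s_{1/p}$ on $D$ for all $l$.
\end{lema}
\begin{proof}
Fix $a$ in $C^j$ with $j\geqslant d$. If $\beta$ is a form as in (ii), define
$$\T\beta=t(a)\ \text{ on } P,\qquad \T\beta=p^{-j}(g_l^{-1})^{*}\beta\ \text{ on } g_l(D).$$
By (i) the two formulas agree near each sphere $g_l(\partial D)$. Hence $\T\beta$ is again closed, of class $C^{\alpha}$ and equal to $t(a)$ near $\partial D$.

If $\beta'$ is another such form, then $\beta-\beta'$ has compact support in the interior of $D$, and
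$$\T\beta-\T\beta'=\sum_{l=1}^{q}p^{-j}(g_l^{-1})^{*}(\beta-\beta').$$
Let $[\,\cdot\,]_{\alpha}$ be the H\"older seminorm of the coefficients. Each term of the sum has seminorm $p^{-j}\lambda^{j+\alpha}[\beta-\beta']_{\alpha}$. The terms are supported in disjoint balls, and a segment leaving one of these balls passes through a point where all of them vanish. So the seminorm of the sum is at most twice this number. Since $j\geqslant d$ and $\lambda<p$ we obtain
$$[\T\beta-\T\beta']_{\alpha}\leqslant 2\lambda^{d+\alpha}p^{-d}\,[\beta-\beta']_{\alpha}.$$
By \eqref{gap} the iterates $\T^m\beta$ converge in $C^{\alpha}(D)$. Their limit $s(a)$ is closed, being a uniform limit of closed forms. It equals $t(a)$ on $P$, so it is extended by $t(a)$ across $\partial D$, and it satisfies $g_l^{*}s(a)=p^{-j}s(a)$.

It remains to see that $s$ is a homomorphism. If $g$ is a composition of $m$ of the maps $g_l$, then on $g(P)$ we have $s=(g^{-1})^{*}t_{p^{-m}}$, which is linear and multiplicative. The union of the sets $g(P)$ is dense in $D$, because a point outside it lies in balls $g(D)$ of arbitrarily small radius. The claim follows by continuity.
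\end{proof}

This gives the following control on the action of $\rho$.

\begin{pro}\label{spec}
Let $2\leqslant i\leqslant n-1$. The following hold:
\begin{itemize}
\item[(i)] if $x$ in $\pi_i(B)$ has vanishing periods and $\rho x=p^jx$ for some $0\leqslant j\leqslant i$, then $x=0$;
\item[(ii)] for $0\leqslant j\leqslant i-1$ the endomorphism $\rho-p^j$ of $\pi_i(B)$ is bijective.
\end{itemize}
\end{pro}
\begin{proof}
(i) We take $k=i+1$ and $q=p^j$. Let $\sigma$ be a field on $S^i=\partial D$ representing $x$. The space $P$ is homotopy equivalent to a wedge of $q$ spheres, and its outer boundary is homotopic to the sum of the inner ones. By Theorem \ref{MW} there is a field $t'$ on the interior of $P$ whose class on a sphere parallel to any inner boundary component is $\rho^{-1}x$. On a sphere parallel to the outer component its class is then $q\rho^{-1}x=x$.

Let $P'$ be obtained from $P$ by removing a collar of the boundary. We pull $t'$ back by a smooth map, homotopic to the identity, which near each component of $\partial P'$ is the radial projection onto that component. So we may assume that $t'$ is a radial pull-back near $\partial P'$. By Theorem \ref{MW} its restriction to the outer component is concordant to $\sigma$, and its restrictions to the inner components are concordant to $\sigma_{1/p}$. Inserting these concordances in the collar gives a field $t$ near $P$ which is the radial pull-back of $\sigma$ near $\partial D$ and satisfies condition (i) of Lemma \ref{fill}.

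Every form $\sigma(a)$ of positive degree is exact on $S^i$. In degree $i$ this is the vanishing of the periods, and in the other degrees it is automatic. By Hodge theory and the Schauder estimates, $\sigma(a)=d\eta$ with $\eta$ of class $C^{1,\alpha}$. Extend $\eta$ radially, and let $\chi$ be a smooth function equal to $1$ near $\partial D$ and to $0$ near the origin. Then $d(\chi\eta)$ is a form as in condition (ii) of Lemma \ref{fill}. The Lemma extends $\sigma$ to a field on a neighbourhood of $D$, and therefore $x=0$.

(ii) If $\rho x=p^jx$ with $j<i$, then $p^i\per_a(x)=p^j\per_a(x)$ for all $a$ in $C^i$. So the periods vanish and $x=0$ by (i).

For the surjectivity we take $k=i$ and $q=p^j$, and regard $D\subset\R^i$ as a subset of $S^i$. Let $y$ belong to $\pi_i(B)$. Represent $\rho^{-1}y$ by a field on $S^i$, and pull it back by a smooth map of degree one which is constant outside a small ball in the interior of $P$. We obtain a field $t$ of class $\rho^{-1}y$ supported in that ball. It satisfies the hypotheses of Lemma \ref{fill}, because its forms of positive degree vanish near $\partial P$. The resulting field $s$ is supported in the interior of $D$, and
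$$s=t+\sum_{l=1}^{q}(g_l^{-1})^{*}s_{1/p}.$$
By Lemma \ref{add} its class $x$ satisfies $x=\rho^{-1}y+q\rho^{-1}x$. In other words $(\rho-p^j)x=y$.
\end{proof}

\section{From the torus to the manifold}
We now assume that $C$ is a subalgebra of $\Lambda^{\star}L^{*}$, where $L$ is a finite dimensional $\Q$-vector space. Thus the elements of $C$ are constant forms on $L\otimes\R$.

\subsection{The rational torus}
Let $\varepsilon:\M\to(C,0)$ be the bigraded minimal model of Halperin and Stasheff \cite[Section 3]{HS}. Its generators carry, besides their degree $j$, a lower degree $h\geqslant0$. The differential decreases $h$ by one, and $\varepsilon$ vanishes when $h>0$. Multiplying each generator by $p^{j+h}$ defines an automorphism $\varphi$ of $\M$ such that
\begin{equation}\label{phi}
\varepsilon\varphi(z)=p^{j}\varepsilon(z),\qquad z\in\M^j.
\end{equation}

Let $Y$ be the Sullivan realisation of $\M$. Its $k$-simplices are the differential graded homomorphisms from $\M$ to the rational polynomial forms on $\Delta^k$. Since $C^1=0$, the algebra $\M$ is of finite type and is generated in degrees at least two. Hence $Y$ is simply connected, the groups $H_j(Y,\Z)$ are $\Q$-vector spaces for $j>0$, and integration over simplices identifies $H^{\star}(Y,\Q)$ with $H^{\star}(\M)=C$; see \cite[Sections 9, 10 and 17]{FHT}. Precomposition with $\varphi$ is a simplicial self-map of $Y$.

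Let $X$ be the nerve of the additive group $L$. It is a $K(L,1)$, and the Pontryagin product identifies $H_j(X,\Z)$ with $\Lambda^jL$ for $j>0$ \cite[V.6.4]{Bro}. Multiplication by $p$ is a simplicial self-map of $X$ which acts on $H_j(X,\Z)$ by $p^j$.

A simplex $(v_1,\dots,v_k)$ of $X$ determines the affine map $\ell:\Delta^k_e\to L\otimes\R$ which sends the vertices to $0,v_1,v_1+v_2,\dots,v_1+\dots+v_k$. Constant forms are translation invariant, so the formulas
$$\tau(v_1,\dots,v_k)=\ell^{*}|_C,\qquad \gamma(v_1,\dots,v_k)=\ell^{*}\circ\varepsilon$$
define simplicial maps $\tau:X\to B$ and $\gamma:X\to Y$. The first intertwines multiplication by $p$ with $\rho$. By \eqref{phi} the second intertwines it with the self-map of $Y$ above. For $a$ in $C^k$, both $\tau^{*}c(a)$ and $\gamma^{*}a$ are represented by the cocycle $\int_{\Delta^k}\ell^{*}a$, whose value on the class $v_1\w\dots\w v_k$ is $a(v_1,\dots,v_k)$.

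From now on we replace $Y$ by the mapping cylinder of $\gamma$. Then $(Y,X)$ is a CW pair with a cellular self-map $r$, which restricts to multiplication by $p$ on $X$, and
\begin{equation}\label{equi}
\tau\circ r|_X=\rho\circ\tau,\qquad \tau^{*}c(a)=a|_X\quad\text{for } a\in C=H^{\star}(Y,\Q).
\end{equation}

\begin{lema}\label{weight}
The map $H_{\star}(X,\Z)\to H_{\star}(Y,\Z)$ is onto. The groups $H_j(Y,X;\Z)$ vanish for $j\leqslant1$, and for $j\geqslant2$ the map $r$ acts on them as multiplication by $p^{j-1}$.
\end{lema}
\begin{proof}
In each positive degree $j$ the first map is the transpose of the inclusion $C^j\subset\Lambda^jL^{*}$, so it is onto. In degree zero it is bijective. The exact sequence of the pair now embeds $H_j(Y,X;\Z)$ equivariantly in $H_{j-1}(X,\Z)$, and gives the vanishing for $j\leqslant 1$.
\end{proof}

\subsection{Vanishing of the obstructions}
Let $Y_i$ be the union of $X$ and the $i$-skeleton of $Y$. We use classical obstruction theory \cite[Chapter V]{Whd}. The coefficients are untwisted because $B$ is simply connected.

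\begin{pro}\label{ext}
The map $\tau$ extends to a map $u:Y_n\to B$. Any such extension satisfies $u^{*}c(a)=a|_{Y_n}$ for all $a$ in $C^j$ with $j<n$.
\end{pro}
\begin{proof}
For $j<n$ we have $H^j(Y_n,\R)=H^j(Y,\R)$, and by Lemma \ref{weight} this group injects into $H^j(X,\R)$. So the second assertion follows from \eqref{equi}.

For the first, we prove the following by induction for $2\leqslant i\leqslant n$.
\begin{itemize}
\item[$(S_i)$] There is an extension $u:Y_i\to B$ of $\tau$ such that $ur$ and $\rho u$ are homotopic on $Y_{i-1}$ relative to $X$.
\end{itemize}
Statement $(S_2)$ holds because $B$ is simply connected. Assume $(S_i)$ for some $i\leqslant n-1$, and write $\pi_i=\pi_i(B)$ and $H_j=H_j(Y,X;\Z)$. The operator $\rho_{*}-r^{*}$ acts on the universal coefficient sequence
\begin{equation}\label{uct}
0\to\Ext(H_{j-1},\pi_i)\to H^j(Y,X;\pi_i)\to\Hom(H_j,\pi_i)\to0.
\end{equation}
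By Lemma \ref{weight} it is induced on the left hand term by the endomorphism $\rho-p^{j-2}$ of $\pi_i$, and on the right hand term by $\rho-p^{j-1}$.

Let $o(u)$ be the obstruction cocycle of $u$. Its class $o$ in $H^{i+1}(Y,X;\pi_i)$ depends only on the homotopy class of $u|_{Y_{i-1}}$ relative to $X$. By naturality and $(S_i)$ we have $\rho_{*}o=r^{*}o$. Hence the homomorphism $\bar o:H_{i+1}\to\pi_i$ determined by $o$ satisfies $\rho\bar o=p^i\bar o$.

We check that the values of $\bar o$ have vanishing periods. Let $a$ belong to $C^i$ and let $z$ be a cellular cocycle on $Y_i$ representing $u^{*}c(a)$. All the $i$-cells of $Y$ lie in $Y_i$, so $z$ is also a cochain on $Y$. By the definition of $o(u)$, its coboundary there is $\per_a\circ\, o(u)$. Thus the class of $\per_a\circ\, o(u)$ is the image of $\tau^{*}c(a)$ under the connecting map $H^i(X,\R)\to H^{i+1}(Y,X;\R)$. By \eqref{equi} the class $\tau^{*}c(a)$ extends to $Y$, so this image is zero. Therefore $\per_a\circ\,\bar o=0$.

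Proposition \ref{spec}, (i) now gives $\bar o=0$, so that $o$ lies in $\Ext(H_i,\pi_i)$. On this group $\rho_{*}-r^{*}$ is bijective by Proposition \ref{spec}, (ii). We conclude that $o=0$. Hence $u|_{Y_{i-1}}$ extends to a map $u':Y_{i+1}\to B$.

It remains to restore the equivariance. Fix a homotopy from $u'r$ to $\rho u'$ on $Y_{i-1}$, relative to $X$. The difference cochain of these two maps is a cocycle, since both are defined on $Y_{i+1}$. Let $\delta$ be its class in $H^i(Y,X;\pi_i)$. If we alter $u'$ on the $i$-cells by a relative cocycle $w$, the new map still extends to $Y_{i+1}$, and $\delta$ changes by $(\rho_{*}-r^{*})[w]$. By Proposition \ref{spec}, (ii) the operator $\rho_{*}-r^{*}$ is bijective on both ends of \eqref{uct} for $j=i$, hence on $H^i(Y,X;\pi_i)$. So we may arrange that $\delta=0$. Then $u'r$ and $\rho u'$ are homotopic on $Y_i$ relative to $X$, which is $(S_{i+1})$.
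\end{proof}

\begin{coro}\label{real}
Let $M^n$ be formal and let $\pi:C\to H^{\star}(M,\Q)$ be a homomorphism. Then there is a field $s$ on $M$ such that $[s(a)]=\pi(a)$ for all $a$ in $C^j$ with $j<n$.
\end{coro}
\begin{proof}
For connected differential graded algebras with cohomology of finite type, formality is independent of the ground field of characteristic zero \cite[Section 6]{HS}. So the algebra $A_{PL}(M)$ of rational polynomial forms is joined to $(H^{\star}(M,\Q),0)$ by a chain of quasi-isomorphisms, which we may take to induce the identity in cohomology. Lifting $\pi\varepsilon$ along this chain up to homotopy \cite[Section 12]{FHT}, we get a homomorphism $\M\to A_{PL}(M)$ inducing $\pi$. It corresponds to a map $f:M\to Y$ with $f^{*}=\pi$.

By cellular approximation we may assume that $f$ takes values in $Y_n$. Let $u$ be given by Proposition \ref{ext}. By Theorem \ref{MW} there is a field $s$ on $M$ with $\langle s\rangle$ the homotopy class of $uf$. By \eqref{class} we have $[s(a)]=f^{*}u^{*}c(a)=\pi(a)$ in degrees less than $n$.
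\end{proof}

\subsection{Proof of Theorem \ref{main}}
The implications (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) are clear, and (iii) $\Rightarrow$ (iv) is Lemma \ref{nec}. Assume (iv) and fix $\alpha$ as in (i). If $M$ is a real homology sphere, a volume form gives a smooth section, so we exclude this case.

By Lemma \ref{split} we have $H^{\star}(M,\Q)=\Lambda^{\star}H^1\otimes A$. Choosing smooth closed representatives of a basis of $H^1$ gives a homomorphism $s_1$ from $\Lambda^{\star}H^1$ to the smooth closed forms, which represents the right classes. If $A=\Q$ we are done. Otherwise $d=d(M)$ is the least positive degree in which $A$ is non-zero.

Let $C$, $\pi$ and $\kappa$ be given by Proposition \ref{weil}. Apply Corollary \ref{real} to $\pi:C\to A\subset H^{\star}(M,\Q)$, and extend the resulting field $\R$-linearly to $C\otimes\R$. Composing with $\kappa$ we obtain a homomorphism $s_2$ from $A$ to the closed $C^{\alpha}$ forms on $M$. For $a$ in $A$ of degree less than $n$ it satisfies
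$$[s_2(a)]=(\pi\otimes1)\kappa(a)=a.$$
The formula $s(\theta\otimes a)=s_1(\theta)\w s_2(a)$ now defines, after extension of scalars, a homomorphism from $H^{\star}(M,\R)$ to the closed $C^{\alpha}$ forms. It represents the right classes in all degrees less than $n$. Since $M$ is not a real homology sphere, Poincar\'e duality writes the top class as a product of two classes of lower degree. By multiplicativity that class is represented correctly too, and $s$ is a multiplicative section of class $C^{\alpha}$. \qed

\begin{thebibliography}{99}
\bibitem{AZ} M. Amann, W. Ziller, \textit{Geometrically formal homogeneous metrics of positive curvature}, J. Geom. Anal. {\bf 26} (2016), 996--1010.
\bibitem{BGM} A. Berdnikov, L. Guth, F. Manin, \textit{Degrees of maps and multiscale geometry}, Forum Math. Pi {\bf 12} (2024), e2.
\bibitem{BM} A. Berdnikov, F. Manin, \textit{Scalable spaces}, Invent. Math. {\bf 229} (2022), 1055--1100.
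\bibitem{BBP} D. Berwick-Evans, P. Boavida de Brito, D. Pavlov, \textit{Classifying spaces of infinity-sheaves}, Algebr. Geom. Topol. {\bf 24} (2024).
\bibitem{Bro} K. S. Brown, \textit{Cohomology of groups}, Graduate Texts in Math. {\bf 87}, Springer, 1982.
\bibitem{FHT} Y. F\'elix, S. Halperin, J.-C. Thomas, \textit{Rational homotopy theory}, Graduate Texts in Math. {\bf 205}, Springer, 2001.
\bibitem{HS} S. Halperin, J. Stasheff, \textit{Obstructions to homotopy equivalences}, Adv. Math. {\bf 32} (1979), 233--279.
\bibitem{HP} S. Heikkil\"a, P. Pankka, \textit{De Rham algebras of closed quasiregularly elliptic manifolds are Euclidean}, Ann. of Math. {\bf 201} (2025).
\bibitem{Kau} R. Kaufman, \textit{A singular map of a cube onto a square}, J. Differential Geom. {\bf 14} (1979), 593--594.
\bibitem{Kot} D. Kotschick, \textit{On products of harmonic forms}, Duke Math. J. {\bf 107} (2001), 521--531.
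\bibitem{KT} D. Kotschick, S. Terzi\'c, \textit{Geometric formality of homogeneous spaces and of biquotients}, Pacific J. Math. {\bf 249} (2011), 157--176.
\bibitem{MW} I. Madsen, M. Weiss, \textit{The stable moduli space of Riemann surfaces: Mumford's conjecture}, Ann. of Math. {\bf 165} (2007), 843--941.
\bibitem{Man} F. Manin, \textit{Plato's cave and differential forms}, Geom. Topol. {\bf 23} (2019), 3141--3202.
\bibitem{Sfe} T. Sferruzza, \textit{On geometric formality of flag manifolds and $C$-spaces}, preprint, arXiv:2612.41349.
\bibitem{Sul} D. Sullivan, \textit{Infinitesimal computations in topology}, Publ. Math. IH\'ES {\bf 47} (1977), 269--331.
\bibitem{WY} S. Wenger, R. Young, \textit{Lipschitz homotopy groups of the Heisenberg groups}, Geom. Funct. Anal. {\bf 24} (2014), 387--402.
\bibitem{Whd} G. W. Whitehead, \textit{Elements of homotopy theory}, Graduate Texts in Math. {\bf 61}, Springer, 1978.
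\bibitem{Whi} H. Whitney, \textit{Geometric integration theory}, Princeton University Press, 1957.
\end{thebibliography}
\end{document}
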